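\documentclass{amsart}
\usepackage{amssymb,amsmath,esint}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand\RR{\mathbb{R}}
\newcommand\EE{\mathbb{E}}
\newcommand\cR{\mathcal{R}}
\newcommand\cB{\mathcal{B}}
\newcommand\cF{\mathcal{F}}
\newcommand\cA{\mathcal{A}}
\newcommand\cN{\mathcal{N}}
\newcommand\fb{\mathfrak{b}}
\newcommand\bA{\mathbf{A}}
\newcommand\bD{\mathbf{D}}
\newcommand\bQ{\mathbf{Q}}
\newcommand\bV{\mathbf{V}}
\newcommand\bX{\mathbf{X}}
\newcommand\bg{\boldsymbol{\gamma}}
\newcommand\loc{\mathrm{loc}}
\newcommand\tn[1]{|\!|\!|#1|\!|\!|}
\newcommand\step[1]{\bigskip\noindent{\bf Step #1.}}

\begin{document}

\title[Commutators of Riesz transforms]{Commutators of Riesz transforms\\ on some Lie groups of exponential growth}
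\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G=N\rtimes\RR$ be the extension of a stratified group $N$ by its dilations, for instance an $ax+b$ group, and let $\cR$ be the vector of first-order Riesz transforms of the distinguished sub-Laplacian on $G$. For each $1<p<\infty$ we characterize the functions $b$ for which the commutator $[b,\cR]$ is bounded on $L^p$. The condition bounds the local mean oscillation of $b$ and its $L^q$ mean oscillation along vertical lines, where $q=\max(p,p')$. In contrast with the Coifman--Rochberg--Weiss theorem, it depends on $p$, and there is a commutator which is bounded on $L^2$ and on no other $L^p$. On the $ax+b$ groups, every $BMO$ function gives a bounded commutator, but the converse is false.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $N$ be a stratified Lie group with dilations $\delta_t$ and homogeneous dimension $n$, and let $G=N\rtimes\RR$ have the product
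$$(x,u)\cdot(y,v)=(x\,\delta_{e^u}y,\,u+v).$$
For $N=\RR^n$ this gives the $ax+b$ groups. We write $z=(x,u)$ and $z'=(y,v)$ for points of $G$. Integrals and $L^p$ spaces on $G$ refer to the right Haar measure $dz=dx\,du$, and $\fint$ denotes a mean value.

Fix a basis $Y_1,\dots,Y_m$ of the first layer of $N$, with Carnot--Carath\'eodory norm $|\cdot|$ and balls $B_N(x,t)$, and put $\mathcal L=-\sum Y_j^2$. The vector fields $X_0=\partial_u$ and $X_j=e^uY_j$, $1\le j\le m$, are left-invariant on $G$. Their control distance $d=d(z,z')$ satisfies
\begin{equation}\label{dist}
\cosh d=\frac{\Sigma}{2e^{u+v}},\qquad \Sigma=e^{2u}+e^{2v}+|y^{-1}x|^2,
\end{equation}
see \cite{MOV}. The balls $B(z,r)$ of $G$ grow exponentially, so the measure is not doubling. The distinguished sub-Laplacian and its Riesz transforms are
$$\Delta=-\sum_{j=0}^mX_j^2=-\partial_u^2+e^{2u}\mathcal L,\qquad \cR_j=X_j\Delta^{-1/2},\qquad \cR=(\cR_0,\dots,\cR_m).$$
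These transforms are bounded on $L^p$ for $1<p<\infty$. This was proved in \cite{HS,MV} for $p\le2$ and in \cite{M,MP} for $p>2$.

For $b\in L^2_{\loc}$, we consider the commutator $[b,\cR_j]=b\cR_j-\cR_jb$. Its norm on $L^p$ means the norm of the form $\langle\cR_jf,bg\rangle-\langle\cR_j(bf),g\rangle$, with $f$ and $g$ bounded and compactly supported. In Euclidean space, the theorem of Coifman, Rochberg and Weiss \cite{CRW} says that for every $1<p<\infty$ the commutators with the Riesz transforms are bounded exactly when $b\in BMO$. Our aim is to find the corresponding class of symbols on $G$.

When $I$ is an interval, let $b_I(x)=\fint_Ib(x,u)\,du$. By a \emph{tent} of depth $r\ge1$ we mean a set $B_N(x_0,e^{u_0})\times I$ with $I=[u_0-r,u_0]$.

\begin{definition}
Let $1\le q<\infty$. We set
$$\|b\|_{\loc}=\sup_B\fint_B\Big|b-\fint_Bb\,\Big|,\qquad
\omega_q(b)=\sup\Big(\fint_{B_N(x_0,e^{u_0})}\fint_I|b(x,u)-b_I(x)|^q\,du\,dx\Big)^{1/q}.$$
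The first supremum is over the balls of $G$ of radius at most $1$, and the second is over all tents. The space $\cB_q$ consists of the functions with $\|b\|_{\cB_q}=\|b\|_{\loc}+\omega_q(b)<\infty$.
\end{definition}

The next two theorems characterize the bounded commutators. In both of them $1<p<\infty$ and $q=\max(p,p')$.

\begin{theorem}\label{necessity}
If $[b,\cR_0]$ is bounded on $L^p$, then $b\in\cB_q$ and $\|b\|_{\cB_q}\le C\|[b,\cR_0]\|_{p\to p}$.
\end{theorem}

\begin{theorem}\label{sufficiency}
If $b\in\cB_q$, then $\|[b,\cR_j]\|_{p\to p}\le C\|b\|_{\cB_q}$ for $j=0,\dots,m$.
\end{theorem}

Thus $[b,\cR]$ is bounded on $L^p$ if and only if $b\in\cB_q$. We do not claim a converse for a single $\cR_j$ with $j\ge1$.

When $N=\RR^n$, Vallarino \cite{V} introduced an atomic Hardy space $H^1$ and its dual $BMO$, based on the Calder\'on--Zygmund sets of Hebisch and Steger \cite{HS}. These are the sets $Q\times[u_0-r,u_0+r]$, where $Q$ is a cube whose side $L$ satisfies $e^2r\le e^{-u_0}L<e^8r$ if $r<1$, and $e^{2r}\le e^{-u_0}L<e^{8r}$ if $r\ge1$. A function is in $BMO$ if its mean oscillation over these sets is bounded.

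\begin{theorem}\label{examples}
{\rm(i)} For every $q\in[2,\infty)$ there is a function $b$ such that $[b,\cR]$ is bounded on $L^p$ precisely when $q'\le p\le q$.

{\rm(ii)} If $N=\RR^n$, then $BMO$ is strictly contained in $\bigcap_{q<\infty}\cB_q$.
\end{theorem}

So no single space of symbols can serve for all $p$. We shall also see that the weak factorization of $H^1$ from \cite{CRW} fails on the $ax+b$ groups.

\bigskip

The Euclidean theorem was extended to other kernels by Janson \cite{J} and Uchiyama \cite{U}. In spaces of homogeneous type, the upper bound is due to Bramanti and Cerutti \cite{BC}. Lower bounds were proved on stratified groups in \cite{DLLW} and for general nondegenerate kernels in \cite{DGK}. All these results concern doubling measures, and the class of symbols is independent of $p$. Treil \cite{T} studied commutators and paraproducts for nonhomogeneous martingales, where conditions depending on $p$ do occur.

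For groups of exponential growth, $H^1$-$L^1$ estimates for Riesz transforms can be found in \cite{SV,MV}, and the $L^p$ theory was recently extended to Damek--Ricci spaces \cite{LM}. We know of no earlier commutator theorem for these operators, even for symbols in $BMO$. One obstacle is that the adjoint Riesz transforms on the $ax+b$ groups are not bounded from $H^1$ to $L^1$ \cite{SV}, so the Calder\'on--Zygmund theory of \cite{HS} does not apply to them.

Several ideas below come from earlier work. Bessel functions were used to analyze $\Delta^{-1/2}$ in \cite{MP}. The proof of Theorem~\ref{necessity} uses the median method of \cite{LOR} and an absorption argument in the spirit of \cite{Hy}. In the proof of Theorem~\ref{sufficiency}, we represent the heat semigroup by conditional expectations as in Rota's theorem \cite{St}. This leads to a continuous analogue of the shift operator used on trees in \cite{LMSTV}.

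\bigskip

Section~\ref{kernels} gives formulas for the kernels and treats their local parts. The three theorems are then proved in Sections~\ref{s:nec}, \ref{s:suf} and~\ref{s:ex}.

We write $f\lesssim g$ or $f=O(g)$ when $|f|\le Cg$ with $C$ depending only on $N$ and the exponents, and $f\sim g$ for a two-sided estimate. Since the kernels are real, we may assume that $b$ is real. Left translations of $b$ do not change any of the norms above.

\section{The kernels of the Riesz transforms}\label{kernels}

The heat kernel $h_s$ of $\mathcal L$ satisfies two-sided Gaussian estimates, and $|Y_jh_s(x)|\lesssim s^{-(n+1)/2}e^{-c|x|^2/s}$, see \cite{VSC}. For $k,t\in\RR$ put
$$W_k=\exp(-e^{2k}\mathcal L/8),\qquad \theta(t)=\exp(-e^{2t}),$$
and let $w_k(x,y)$ be the integral kernel of $W_k^2$. To a function $F$ on $(0,\infty)$ we associate the kernel
$$U[F](z,z')=\frac2\pi\int_\RR\theta(u-k)\,\theta(v-k)\,F(2e^{u+v-2k})\,w_k(x,y)\,dk .$$

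For $\nu,\lambda>0$, the Green function of $-\partial_u^2+\lambda^2e^{2u}+\nu^2$ is $I_\nu(\lambda e^{\min(u,v)})K_\nu(\lambda e^{\max(u,v)})$. By \cite[6.653.1]{GR} it equals
$$\int_0^\infty e^{-s\lambda^2}\exp\Big(-\frac{e^{2u}+e^{2v}}{4s}\Big)I_\nu\Big(\frac{e^{u+v}}{2s}\Big)\frac{ds}{2s}.$$
Set $s=e^{2k}/4$, apply the spectral theorem to $\mathcal L$, and use $\Delta^{-1/2}=\frac2\pi\int_0^\infty(\Delta+\nu^2)^{-1}d\nu$. It follows that $\Delta^{-1/2}$ has the integral kernel $U[\mathcal I]$, where
\begin{equation}\label{I}
\mathcal I(\zeta)=\int_0^\infty I_\nu(\zeta)\,d\nu=\frac{e^\zeta}2-\int_0^\infty\frac{e^{-\zeta\cosh t}}{\pi^2+t^2}\,dt .
\end{equation}
The second equality comes from integrating Schl\"afli's formula \cite[8.431.5]{GR} in $\nu$. We split $\mathcal I=F^g+F^l$, with
$$F^g(\zeta)=\int_0^1\frac{(\zeta/2)^\nu}{\Gamma(1+\nu)}\,d\nu ,$$
and correspondingly $\cR_j=\cR_j^g+\cR_j^l$.

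With $a=e^u$ and $a'=e^v$, one has
\begin{equation}\label{flat}
U[e^\zeta/2](z,z')=\frac1{2\pi}\int_0^\infty e^{-(a-a')^2/4s}\,h_s(y^{-1}x)\,\frac{ds}s .
\end{equation}
This is the kernel of $(\mathcal L-\partial_a^2)^{-1/2}$ on the stratified group $N\times\RR$. By \eqref{dist}, the balls of $G$ are also balls of $N\times\RR$ in the coordinates $(x,a)$.

Error terms will be controlled by the symmetric kernel
$$P(z,z')=\Sigma^{-n/2}(\cosh d)^{-1/2}.$$
The measure $P(z,z')\,dz'$ is invariant under simultaneous left translation of $z$ and $z'$. Taking for $z$ the identity, one finds that $\int P(z,z')(1+d)^s\,dz'\lesssim1$ for each $s\ge0$.

\begin{lemma}\label{l:kernel}
Let $0\le j\le m$. For $d\ge1$, one has $|X_jU[F^l]|\lesssim P$. For $d\le3$, one has $|X_jU[F]|\lesssim P$ if $F$ is $F^l-e^\zeta/2$ or $\mathcal I-e^\zeta/2$.
\end{lemma}

\begin{proof}
Put $\tau=\Sigma e^{-2k}$, so that $\zeta=2e^{u+v-2k}=\tau/\cosh d$. The Gaussian estimates give
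$$|X_jU[F]|\lesssim\Sigma^{-n/2}\int_0^\infty(1+\tau)\,\tau^{n/2}\big(|F(\zeta)|+|\zeta F'(\zeta)|\big)\,e^{-\zeta}e^{-c(\tau-\zeta)}\,\frac{d\tau}\tau ,$$
with $0<c<1$. The power series of $I_\nu$ and \eqref{I} show that $|F|+|\zeta F'|\lesssim\zeta e^\zeta$ for $F=F^l$. Since $\tau-\zeta\gtrsim\tau$ when $d\ge1$, we then get the bound $\Sigma^{-n/2}/\cosh d$. For the other two functions, $|F|+|\zeta F'|\lesssim1+\tau$, and we get $\Sigma^{-n/2}$.
\end{proof}

Let $\tilde b(z)$ be the mean of $b$ over $B(z,1)$. Chains of balls and the John--Nirenberg inequality on $N\times\RR$ give, for $1\le s<\infty$,
\begin{equation}\label{coarse}
|\tilde b(z)-\tilde b(z')|\lesssim(1+d)\|b\|_{\loc},\qquad \fint_{B(z,1)}|b-\tilde b(z)|^s\lesssim\|b\|^s_{\loc}.
\end{equation}
By covering with unit balls, we deduce that
\begin{equation}\label{tent}
\fint_{E}|b-\tilde b|^s\lesssim\|b\|_{\loc}^s\qquad\text{for every tent }E,
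\end{equation}
and that $\int P(z,z')|b(z')-\tilde b(z)|^s\,dz'\lesssim\|b\|^s_{\loc}$.

\begin{lemma}\label{l:local}
Let $1<p<\infty$. The operators with kernels $P(z,z')|b(z')-\tilde b(z)|$ and $P(z,z')|b(z')-b(z)|$, and the commutators $[b,\cR_j^l]$, have norm $O(\|b\|_{\loc})$ on $L^p$. Moreover, $\cR_j^l$ is bounded on $L^p$.
\end{lemma}

\begin{proof}
By H\"older's inequality, the first operator maps $f$ to a function bounded by $C\|b\|_{\loc}(\int P|f|^p\,dz')^{1/p}$, which gives the estimate. The second kernel is at most the sum of the first, its transpose and $C(1+d)P\|b\|_{\loc}$.

Next, partition $G$ into sets $E_i\subset B(z_i,1)$ such that the balls $B_i=B(z_i,2)$ have bounded overlap. Let $\widetilde\cR_j$ be the Riesz transforms of $N\times\RR$. By \eqref{flat} and Lemma~\ref{l:kernel}, the operator $\cR_j^l$ differs from $\sum_i\chi_{B_i}\,a\widetilde\cR_ja^{-1}\chi_{E_i}$ by an operator with kernel $O(P)$. Translate $z_i$ to the identity. The function $b-\tilde b(z_i)$, multiplied by a Lipschitz cutoff which equals $1$ on $B_i$, has norm $O(\|b\|_{\loc})$ in $BMO(N\times\RR)$. The $\widetilde\cR_j$ are Calder\'on--Zygmund operators, so their commutators with $BMO$ functions are bounded \cite{BC}. Summing over $i$ ends the proof.
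\end{proof}

Finally, we show that the top of a tent can be ignored. Write $B_1$ for the unit ball of $N$. Let $\omega_q(b,R)$ be defined like $\omega_q(b)$, using only tents of depth at most $R$. Let $\omega_q^*(b,r)$ be the supremum over all left translates of $b$ of
$$\Big(\fint_{B_1}\fint_{-3r}^{-r}|b(x,u)-b_{[-3r,-r]}(x)|^q\,du\,dx\Big)^{1/q}.$$
A tent of depth $r$ has diameter $O(r)$. Hence \eqref{coarse} and \eqref{tent} imply
\begin{equation}\label{apriori}
\omega_q(b,r)+\omega_q^*(b,r)\lesssim r\,\|b\|_{\loc},\qquad r\ge1.
\end{equation}

\begin{lemma}\label{l:gap}
For $R\ge1$, one has $\omega_q(b,R)\lesssim\|b\|_{\loc}+\sup_{1\le r\le R}\omega^*_q(b,r)$.
\end{lemma}

\begin{proof}
Call the right-hand side $\Omega$. By \eqref{apriori}, it is enough to consider $B_1\times[-r,0]$ with $6<r\le R$. Let $r_i=2^{-i}r/3$ and $I_i=[-3r_i,-r_i]$, for those $i\ge0$ with $r_i\ge1$. Consecutive intervals overlap in a fixed proportion of their lengths, so $\|b_{I_i}-b_{I_0}\|_{L^q(B_1)}\lesssim i\,\Omega$. The rest of $[-r,0]$, as well as the last $I_i$, lies in $[-6,0]$, where \eqref{apriori} applies. The lemma follows since $\sum2^{-i}(1+i)^q<\infty$.
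\end{proof}

\section{Proof of Theorem \ref{necessity}}\label{s:nec}

Let $\cN=\|[b,\cR_0]\|_{p\to p}$, and let $K=X_0U[\mathcal I]$ be the kernel of $\cR_0$. We proceed in three steps.

\step{1} We first show that $\|b\|_{\loc}\lesssim\cN$. Let $B$ and $B'$ be the balls of small radius $\rho$ centred at the identity and at $(e_N,\log(1+10\rho))$. On $B\times B'$ one has $a'-a\sim\rho$ and $|y^{-1}x|\lesssim\rho$. Then \eqref{flat} and Lemma~\ref{l:kernel} give
$$K(z,z')=\frac{a(a'-a)}{4\pi}\int_0^\infty e^{-(a-a')^2/4s}h_s(y^{-1}x)\,\frac{ds}{s^2}+O(1)\gtrsim\rho^{-n-1}\sim|B|^{-1}.$$
Let $c$ be a median of $b$ in $B'$. Testing the commutator on the indicators of $B'\cap\{b\le c\}$ and $B\cap\{b>c\}$, we get $\fint_B(b-c)_+\lesssim\cN$. The negative part is similar. This bounds the mean oscillation over all small balls, and chaining gives the claim.

\step{2} We now describe $K$ at large distances. Let $0<\varepsilon\le1/10$, let $r\ge r_0(\varepsilon)$ be large, and put $I=[-\varepsilon r,0]$. Take
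$$z\in E=B_1\times[-3r,-r],\qquad z'\in E'=B_1\times I,$$
and write $\Sigma_0=e^{2v}+|y^{-1}x|^2$. By the Gaussian estimates,
\begin{align*}
\mu_1(x,z')&=\frac1{|I|^2}\int\theta(v-k)\,w_k(x,y)\,dk\sim|I|^{-2}\,\Sigma_0^{-n/2},\\
\mu_2(x,z')&=\frac1{|I|}\int|\theta'(v-k)|\,w_k(x,y)\,dk\sim|I|^{-1}e^{2v}\,\Sigma_0^{-n/2-1}.
\end{align*}
Thus $\int_{E'}\mu_i\,dz'\sim1$ uniformly for $x\in B_1$. With $\mu=\mu_1+\mu_2$, we claim that
\begin{equation}\label{asymp}
K(z,z')=\frac{2|I|^2}{\pi u^2}\big(\mu_1+O(\varepsilon\mu)\big),\qquad
K(z',z)=-\frac{2|I|}{\pi|u|}\big(\mu_2+O(\varepsilon\mu)\big).
\end{equation}

To verify this, set $\Phi(\sigma)=\int_0^1e^{-\nu\sigma}\,d\nu/\Gamma(1+\nu)$ and $\sigma=2k-u-v$. Lemma~\ref{l:kernel} gives
$$K(z,z')=\frac2\pi\int\big[\theta'(u-k)\Phi(\sigma)-\theta(u-k)\Phi'(\sigma)\big]\theta(v-k)\,w_k(x,y)\,dk+O(P),$$
and the same formula for $K(z',z)$ with $u$ and $v$ interchanged. Here $P\lesssim\Sigma_0^{-n/2}e^{-\varepsilon r}$. The range $|k|>2\varepsilon r$ also contributes $O(\Sigma_0^{-n/2}e^{-\varepsilon r})$ to these integrals and to those defining $\mu_i$, because $e^{-2\varepsilon r}\le\Sigma_0\le5$ and $|\Phi|+|\Phi'|\lesssim1+e^{2(v-k)}$. These errors are $O(\varepsilon^3\mu_1)$ when $r$ is large. For $|k|\le2\varepsilon r$, both $1-\theta(u-k)$ and $\theta'(u-k)$ are $O(e^{-r})$, and
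$$\Phi(\sigma)=|u|^{-1}(1+O(\varepsilon)),\qquad-\Phi'(\sigma)=u^{-2}(1+O(\varepsilon)).$$
This proves \eqref{asymp}.

\step{3} If $q=p$, let $i=1$ and $F=[b,\cR_0]\chi_{E'}$. Otherwise, let $i=2$ and $F=[b,\cR_0^*]\chi_{E'}$. In both cases $\fint_E|F|^q\le\cN^q$. Let $c(x)$ be the mean of $b$ over $E'$ with the weight $\mu_i(x,\cdot)$, and put
$$\Theta(x)=\int_{E'}|b(z')-b_I(x)|\,\mu(x,z')\,dz' .$$
Then $|c(x)-b_I(x)|\lesssim\Theta(x)$, and \eqref{asymp} implies that in $E$
\begin{align*}
|b(z)-c(x)|&\lesssim\varepsilon^{-2}|F(z)|+\varepsilon\int_{E'}|b(z)-b(z')|\,\mu\,dz'\\
&\lesssim\varepsilon^{-2}|F(z)|+\varepsilon|b(z)-c(x)|+\varepsilon\,\Theta(x).
\end{align*}
For small $\varepsilon$ the middle term is absorbed, and we obtain
\begin{equation}\label{absorb}
\Big(\fint_E|b-c|^q\Big)^{1/q}\lesssim\varepsilon^{-2}\cN+\varepsilon\|\Theta\|_{L^q(B_1)} .
\end{equation}

To estimate $\Theta$, define $f_k(x)=|b(x,k)-b_I(x)|$ and $\tilde f_k(x)=|\tilde b(x,k)-b_I(x)|$ for $(x,k)\in E'$, and extend these functions by $0$. By \eqref{tent}, their $L^q$ means over $E'$ are $O(\omega_q(b,\varepsilon r)+\cN)$. The set $I'$ of those $k\in I$ with $|k-\frac12\log\Sigma_0|\le2$ has measure at least $1$. For $k\in I'$ the points $(x,k)$ and $(y,k)$ are at bounded distance, so \eqref{coarse} gives
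$$|b(z')-b_I(x)|\le f_v(y)+\tilde f_k(y)+\tilde f_k(x)+C\cN .$$
Further,
$$\mu(x,z')\lesssim\int_{I'}\chi(k,v)\,e^{-nk}\,dk,\qquad\chi(k,v)=|I|^{-2}+|I|^{-1}e^{-2|k-v|}.$$
If $M_k$ denotes averaging over balls of radius $e^{k+2}$ in $N$, it follows that
$$\Theta\lesssim\cN+\int_I\int_I\chi(k,v)\,\big(M_kf_v+M_k\tilde f_k+\tilde f_k\big)\,dk\,dv .$$
The $M_k$ are contractions on $L^q(N)$, and both marginals of $\chi$ are $O(1/|I|)$. Hence $\|\Theta\|_{L^q(B_1)}\lesssim\omega_q(b,\varepsilon r)+\cN$.

Since $c$ is independent of $u$, \eqref{absorb} now shows that $\omega^*_q(b,r)\le C_\varepsilon\cN+C\varepsilon\,\omega_q(b,r)$. For $r<r_0(\varepsilon)$ this holds by \eqref{apriori}. Lemma~\ref{l:gap} then gives
$$\omega_q(b,R)\le C_\varepsilon\cN+C\varepsilon\,\omega_q(b,R),\qquad R\ge1 .$$
The left-hand side is finite by \eqref{apriori}. Choosing $\varepsilon$ small and letting $R\to\infty$, we obtain Theorem~\ref{necessity}.

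\section{Proof of Theorem \ref{sufficiency}}\label{s:suf}

We fix $q\ge2$ and prove the estimate for all $p\in[q',q]$. By truncation, we may assume that $b$ is bounded and that $\|b\|_{\cB_q}=1$. No constant will depend on $\|b\|_\infty$. In view of Lemma~\ref{l:local}, only $\cR_j^g$ needs to be considered.

The plan is as follows. We lift the problem to a space of adapted processes, where $\cR_j^g$ is built from the resolvents of a shift. The mass of a product of two processes is then transported downwards, one scale at a time. The cost of this transport is controlled by the vertical oscillation of $b$. What remains of the multiplication by $b$ is diagonal in the scale, and it almost commutes with the shift.

\step{1} Let $\xi(s)$, $s\ge0$, be the diffusion on $N$ with semigroup $e^{-s\mathcal L}$, started from Haar measure. We write $\EE$ for the integral over its $\sigma$-finite path space $\Omega$. Put $\xi_u=\xi(e^{2u}/8)$, and let $E_u$ be the conditional expectation on $\cF_u=\sigma(\xi_v:v\ge u)$. The $\cF_u$ decrease as $u$ increases, and $E_u$ is strongly continuous in $u$. By symmetry and the Markov property,
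\begin{equation}\label{rota}
E_u[f(\xi(0))]=W_uf(\xi_u).
\end{equation}

Let $\cA^p$ be the subspace of $L^p(\Omega\times\RR)$ of those $f$ for which $f(u)$ is $\cF_u$-measurable for a.e.\ $u$. It is the range of the contractive projection $\mathcal Ef(u)=E_uf(u)$. Since $\xi_u$ has Haar distribution, $f\mapsto f(\xi_u,u)$ embeds $L^p(G)$ isometrically in $\cA^p$.

The lifted symbol is $\fb(u)=\tilde b(\xi_u,u)$, and $\fb_I$ will be its pathwise mean over $I$. We claim that
\begin{align}
E_u|\fb(v)-\fb(u)|^q&\lesssim1,\qquad u-3\le v\le u,\label{H1}\\
E_u\fint_I|\fb(v)-\fb_I|^q\,dv&\lesssim1,\qquad \max I\le u.\label{H2}
\end{align}
Indeed, \eqref{coarse} and the Gaussian estimates give $E_v|\fb(v)-\tilde b(\xi(0),v)|^q\lesssim1$. This implies \eqref{H1}. In \eqref{H2} we may take $u=\max I$, and also $|I|\ge1$ because of \eqref{H1}. For $f\ge0$, the right-hand side of \eqref{rota} is at most $C\sup_{x_0}\fint_{B_N(x_0,e^u)}f$. Thus \eqref{tent} allows us to replace $\fb(v)$ by $b(\xi(0),v)$, and \eqref{H2} follows from $\omega_q(b)\le1$.

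By successive doubling of intervals, \eqref{H2} gives
\begin{equation}\label{chain}
\big(E_u|\fb_I-\fb_J|^q\big)^{1/q}\lesssim\log(2/\delta)\quad\text{if }I,J\subset[u-r,u]\text{ and }|I|,|J|\ge\delta r .
\end{equation}

The shifts $S_sf(u)=f(u+s)$, $s\ge0$, are isometries of $\cA^p$, with adjoints $S_s^*f(u)=E_uf(u-s)$. For $t,r>0$ and $M>1$ we define
$$A_t=\frac1t\int_0^\infty e^{-s/t}S_s\,ds,\quad D_t=1-A_t,\quad T_r=D_rA_r^*,\quad T^M=\int_1^MT_r\,\frac{dr}r .$$
In Steps 3--6 we shall prove that on $\cA^p$, for $r\ge1$ and some $\epsilon>0$,
\begin{gather}
\|T^M\|+\|[\fb,T^M]\|\lesssim1,\label{main}\\
\|T_r\|+\|[\fb,T_r]\|\lesssim\log(2r),\qquad\|D_1A_r^*\|+\|[\fb,D_1A_r^*]\|\lesssim r^{-\epsilon}.\label{minor}
\end{gather}

\step{2} Here we deduce the theorem from \eqref{main} and \eqref{minor}. For a function $\alpha$ on $\RR$ and $f\in C_c^\infty(G)$, let
$$J[\alpha]f(k)=\int\alpha(v-k)\,\big(W_kf(\cdot,v)\big)(\xi_k)\,dv .$$
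With $a_\nu(t)=\theta(t)e^{\nu t}$, the definition of $U[F^g]$ says that
$$\langle\cR_j^gf,g\rangle=-\frac2\pi\int_0^1\big\langle J[a_\nu]f,\,J[a_\nu]X_jg\big\rangle\frac{d\nu}{\Gamma(1+\nu)} .$$
By \eqref{rota}, $S_s^*J[\alpha]=J[\alpha(\cdot+s)]$, and so $A_r^*J[\alpha]=J[A_r\alpha]$. Put
$$r=1/\nu,\qquad\kappa_\nu(t)=-\theta'(t)e^{\nu t},\qquad\alpha_\nu(t)=a_\nu(t)+\int_t^\infty a_\nu .$$
Direct computation gives $a_\nu=rA_r\kappa_\nu$, $-a_\nu'=D_r\kappa_\nu$ and $a_\nu=D_1\alpha_\nu$. We set $J_\nu=J[\kappa_\nu]$, and $J_{\nu,j}=J[\alpha_\nu]X_j$ for $j\ge1$. Then
$$J[a_\nu]=rA_r^*J_\nu,\qquad J[a_\nu]X_0=D_r^*J_\nu,\qquad J[a_\nu]X_j=D_1^*J_{\nu,j} .$$
Therefore
\begin{equation}\label{factor}
\cR_0^g=-\frac2\pi\int_0^1J_\nu^*\,T_{r}\,J_\nu\,\frac{d\nu}{\nu\,\Gamma(1+\nu)},\qquad
\cR_j^g=-\frac2\pi\int_0^1J_{\nu,j}^*\,D_1A_r^*\,J_\nu\,\frac{d\nu}{\nu\,\Gamma(1+\nu)} ,
\end{equation}
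as forms on $C_c^\infty(G)$.

Let $J$ be one of $J_\nu$, $J_{\nu,j}$ and $(J_\nu-J_0)/\nu$. The functions $\kappa_\nu$, $e^t\alpha_\nu$ and $(\kappa_\nu-\kappa_0)/\nu$ are $O(e^{t/2}\theta(t)^{1/2})$, uniformly in $\nu$. The Gaussian estimates then show that $Jf(u)=(J^\flat f)(\xi_u,u)$, where $J^\flat$ has kernel $O(P)$. So $J$ is bounded from $L^s(G)$ to $\cA^s$ for $1<s<\infty$. By Lemma~\ref{l:local}, the same is true of $Jb-\fb J$. For two such operators $J,J'$ and any operator $Y$ on $\cA^p$, we have
$$[b,J'^*YJ]=(J'b-\fb J')^*YJ+J'^*[\fb,Y]J+J'^*Y(\fb J-Jb).$$
This has norm $O(\|Y\|+\|[\fb,Y]\|)$.

For $j\ge1$, the theorem now follows from \eqref{factor} and \eqref{minor}. For $j=0$, restrict the integral to $\nu>1/M$, and replace $J_\nu$ by $J_0$ and $\Gamma(1+\nu)$ by $1$. The result is $-\frac2\pi J_0^*T^MJ_0$, to which \eqref{main} applies. Each replacement gains a factor $\nu$. By \eqref{minor}, the errors and their commutators thus have norm at most $C\int_0^1\log(2/\nu)\,d\nu$. It only remains to let $M\to\infty$.

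\step{3} We turn to the transport. Choose $\phi\in C_c^\infty(2,3)$ with $\int\phi=1$ and $\int s\phi(s)\,ds=-1$. Write $\psi_t(s)=\psi(s/t)/t$ for any $\psi$, and define
$$\beta_t=\fb*\phi_t,\qquad\gamma_t=\mathcal E\beta_t,\qquad Q_t=A_tD_t .$$
Thus $\beta_t(u)$ involves only values of $\fb$ below $u$, whereas $A_tf(u)$ and $Q_tf(u)$ involve only values of $f$ above $u$. From \eqref{H1} and \eqref{H2} we get
\begin{equation}\label{gamma}
|\fb-\gamma_1|\lesssim1,\qquad|t\partial_t\gamma_t|\lesssim1 .
\end{equation}
We claim that for $f\in\cA^p$ and $g\in\cA^{p'}$
\begin{equation}\label{para}
\langle\fb f,g\rangle=2\int_0^\infty\langle\gamma_tQ_tf,Q_tg\rangle\frac{dt}t+O(\|f\|_p\|g\|_{p'}).
\end{equation}

Let $f_i=A_t^if$ and $g_i=A_t^ig$. The Fourier multiplier of $A_t$ is $(1-it\eta)^{-1}$. Hence $t\partial_tf_1=t\partial_uf_2=f_2-f_1=-Q_tf$, and
$$t\partial_t(f_1g_1)=t\partial_u(f_2g_2)-2\,Q_tf\,Q_tg .$$
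The function $\Lambda(t)=\EE\int\beta_tf_1g_1\,du$ tends to $\langle\fb f,g\rangle$ as $t\to0$ and to $0$ as $t\to\infty$. Put $\psi^1=-(s\phi)'$ and $\psi^2=(1+s)\phi$. Both have integral $0$, and
$$t\partial_t\beta_t=\fb*\psi^1_t,\qquad t\partial_t\beta_t-t\partial_u\beta_t=-t\partial_u(\fb*\psi^2_t).$$
Two integrations by parts in $u$ give
\begin{multline*}
t\Lambda'(t)=\EE\int\Big[(\fb*\psi_t^1)(g_1Q_tf+f_2Q_tg)-(\fb*\psi^2_t)(g_2Q_tf+f_2Q_tg)\Big]du\\-2\langle\gamma_tQ_tf,Q_tg\rangle .
\end{multline*}
By symmetry, \eqref{para} will follow if for $\psi=\psi^1,\psi^2$ and $i=1,2$
\begin{equation}\label{carl}
\EE\iint|\fb*\psi_t|\,|Q_tf|\,|g_i|\,\frac{du\,dt}t\lesssim\|f\|_p\|g\|_{p'} .
\end{equation}

We use the standard proof of Fefferman's inequality \cite{Ga}. As $I$ runs over the dyadic intervals, the boxes $(I+|I|)\times[|I|,2|I|)$ partition the $(u,t)$ half-plane. Let $|I|a_I^2$ and $|I|c_I^2$ be the integrals of $|\fb*\psi_t|^2$ and $|g_iQ_tf|^2$ over such a box, with respect to $du\,dt/t$. Then $c_I$ is $\cF_{\max I}$-measurable. If $I\subset J$, then $a_I$ depends only on the values of $\fb$ in $[\max J-7|J|,\max J]$, and it is unchanged when a constant is subtracted from them. Plancherel's theorem and \eqref{H2} thus imply
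\begin{equation}\label{packing}
E_{\max J}\sum_{I\subset J}|I|a_I^2\lesssim|J| .
\end{equation}
It is enough to consider finitely many nonzero $c_I$. Put $\sigma_I=(\sum_{J\supseteq I}c_J^2)^{1/2}$ and $\sigma(v)=\sup_{I\ni v}\sigma_I$, and let $\hat J$ be the parent of $J$. Then $\sum|I|c_I^2/\sigma_I\le2\int\sigma$. Since $\sigma_J-\sigma_{\hat J}$ is $\cF_{\max J}$-measurable, \eqref{packing} gives
$$\EE\sum_I|I|a_I^2\sigma_I=\EE\sum_J(\sigma_J-\sigma_{\hat J})\sum_{I\subset J}|I|a_I^2\lesssim\EE\int\sigma .$$
By the Cauchy--Schwarz inequality, $\EE\sum|I|a_Ic_I\lesssim\EE\int\sigma$. Finally,
$$\sigma(v)\lesssim\mathcal Mg(v)\,\Big(\iint_{|u-v|\le2t}|Q_tf(u)|^2\,\frac{du\,dt}{t^2}\Big)^{1/2},$$
where $\mathcal M$ is the Hardy--Littlewood maximal operator on $\RR$. The kernel of $Q_1$ has integral $0$, bounded variation and exponential decay. So the area function here and the square function $(\int|Q_tf|^2dt/t)^{1/2}$ are bounded on $L^s(\RR)$ for $1<s<\infty$, by vector-valued Calder\'on--Zygmund theory \cite{BCP}. This proves \eqref{carl} and \eqref{para}.

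The same computation with $\fb=1$ gives the weak identity
\begin{equation}\label{repro}
2\int_0^\infty Q_t^*Q_t\,\frac{dt}t=1 .
\end{equation}

\step{4} Let $\mathbb L^p$ be the space defined like $\cA^p$, but with values in $L^2(\RR_+,dr/r)$. We write its elements as families $(f_r)$. For $\lambda>0$, let $\bA_\lambda(f_r)=(A_{\lambda r}f_r)$, and define $\bD_\lambda$, $\bQ_\lambda$ and $\bg_\lambda$ in the same way. The Fefferman--Stein maximal inequality \cite{FS} shows that $\bA_\lambda$ and $\bA^*_\lambda$ are bounded on $\mathbb L^s$ for all $1<s<\infty$, uniformly in $\lambda$. In this step we prove
\begin{equation}\label{single}
\|[\bg_1,\bA_1]\|_{\mathbb L^p\to\mathbb L^p}\lesssim1 .
\end{equation}
It is only here that the exponent $q$ is needed in full.

One has
$$[\gamma_r,A_r]f_r(v)=\frac1r\int_v^\infty e^{-(u-v)/r}\big(\gamma_r(v)-\gamma_r(u)\big)f_r(u)\,du .$$
Partition the set $\{v<u\}$ into Whitney squares $I\times J$, where $I$ is dyadic of length $\rho$ and $J$ is $I+2\rho$ or $I+3\rho$. We treat the two types separately. Fix $l\in\mathbb Z$, and for each $r$ keep only the squares with $2^l\le\rho/r<2^{l+1}$. On such a square, $r^{-1}e^{-(u-v)/r}$ is $2^{l+1}e^{-2^l}/\rho$ times a product of a function of $u$ and a function of $v$, both bounded by $1$. Because $\sum_l(1+|l|)2^le^{-2^l}<\infty$, we may drop the factor $2^{l+1}e^{-2^l}$ and lose a factor $1+|l|$.

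Let $\beta=\fb_{I-\rho}$. By \eqref{H2} and \eqref{gamma}, $|\gamma_r(w)-E_w\beta|\lesssim1+|l|$ for $w\in I\cup J$. We can thus replace $\gamma_r(w)$ by $E_w\beta$, since the error is $O((1+|l|)\mathcal Mf_r)$. What is left for $v\in I$ is a bounded multiple of $E_vY_I$, where
$$Y_I=\fint_J(\beta-E_u\beta)\,\varphi_I(u)\,du .$$
Here $\varphi_I$ is adapted, with values in the functions of $r$ supported in the octave corresponding to $\rho$. Its norm is at most $F_\rho(u)$, the $L^2(dr/r)$ norm of $f_r(u)$ over that octave. The operator $\mathcal E$ is a contraction, and $\chi_I\lesssim\mathcal M\chi_{I-5\rho}$. By the Fefferman--Stein inequality, it is therefore enough to prove that
\begin{equation}\label{Y}
\Big\|\sum_I\chi_{I-5|I|}\,Y_I\Big\|_p\lesssim\Big\|\Big(\sum_\rho F_\rho^2\Big)^{1/2}\Big\|_p .
\end{equation}
We may assume that only finitely many $\rho$ occur.

For $u\in J$, let $u_0=\min I-\rho$. For $i\ge1$, let $u_i$ be the lower endpoint of the dyadic interval of length $2^{-i}\rho$ immediately below the one containing $u$. Then $u_i$ increases to $u$, and
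$$\beta-E_u\beta=\sum_{i\ge0}(E_{u_i}-E_{u_{i+1}})\beta .$$
On each dyadic $L\subset J$ of length $2^{-i-1}\rho$, the $i$th term is independent of $u$, and we call it $\eta_L$. Accordingly,
$$Y_I=\sum_{i\ge0}2^{-i-1}\sum_L\eta_L\varphi_L,\qquad\varphi_L=\fint_L\varphi_I .$$
Observe that $\varphi_L$ is $\cF_{\min L}$-measurable, that $\eta_L$ is $\cF_{\min L-9|L|}$-measurable and that $E_{\min L}\eta_L=0$. Since $\fb_{L-|L|}$ is $\cF_{u_{i+1}}$-measurable, we can subtract it from $\beta$ without changing $\eta_L$. Then \eqref{chain} gives
\begin{equation}\label{moment}
E_{\min L}|\eta_L|^q\lesssim(i+1)^q .
\end{equation}

Fix $i$ and $v$. For each $\rho$, at most one $I$ has $v\in I-5\rho$, and its windows $[\min L-9|L|,\min L]$ lie in $[v+3\rho/2,\,v+9\rho]$. Split the $\rho$ into three classes according to $\log_2\rho$ modulo $3$, and the $L$ into nine classes by taking every ninth interval. Within each class the windows have disjoint interiors. The terms $\eta_L\varphi_L$, ordered from the top, then form a martingale difference sequence with predictable $\varphi_L$.

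Hilbert-valued martingale differences $d_k$, with conditional square function $\mathfrak s$, satisfy $\|\sum d_k\|_p\lesssim\|\mathfrak s\|_p$ for $1<p\le2$, and $\|\sum d_k\|_p^p\lesssim\|\mathfrak s\|_p^p+\sum\|d_k\|_p^p$ for $p\ge2$, see \cite{Bu}. As $\max(p,2)\le q$, these inequalities and \eqref{moment} yield
$$\Big\|\sum_{\rho,L}\eta_L\varphi_L\Big\|_{L^p(\Omega)}\lesssim(i+1)\Big\|\Big(\sum_{\rho,L}|\varphi_L|^2\Big)^{1/2}\Big\|_{L^p(\Omega)} .$$
Take $1<s<\min(p,2)$. For each $\rho$,
$$\sum_L|\varphi_L|^2\le\Big(\sum_L\fint_LF_\rho^s\Big)^{2/s}\lesssim2^{2i/s}\big(\mathcal M(F_\rho^s)(v)\big)^{2/s}.$$
Integrate in $v$ and apply the Fefferman--Stein inequality in $L^{p/s}(\ell^{2/s})$. Since $\sum(i+1)2^{-i/s'}<\infty$, we obtain \eqref{Y} and thus \eqref{single}.

\step{5} For an operator $Y$ on $\mathbb L^p$, put $\tn Y=\|Y\|+\|[\bg_1,Y]\|$. This norm is submultiplicative. The range of $p$ is symmetric, so its estimates pass to adjoints. Let $\ell(\lambda)=1+|\log\lambda|$. By \eqref{gamma}, $\|\bg_\lambda-\bg_1\|\lesssim\ell(\lambda)$. Together with \eqref{single} and a change of variable in $r$, this gives
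\begin{equation}\label{gen}
\tn{\bA_\lambda}+\tn{\bA^*_\lambda}\lesssim\ell(\lambda).
\end{equation}
We claim that if $\lambda\le\mu$ and one of these numbers is $1$, then for some $\epsilon>0$
\begin{equation}\label{decay}
\tn{\bD_\lambda\bA_\mu}+\tn{\bD^*_\lambda\bA^*_\mu}+\tn{\bD_\lambda\bA^*_\mu}\lesssim(\lambda/\mu)^\epsilon .
\end{equation}

The Fourier transform in $u$ shows that $sD_tA_s=tA_tD_s$. This and \eqref{gen} take care of the first term, and the second follows by taking adjoints. Similarly $sA_s^*D_t=-tD_s^*A_t$, so that
$$D_tA_s^*=-\frac ts\,D_s^*A_t+\frac{\sqrt{ts}}{2(t+s)}\,V_{t,s},\qquad V_{t,s}=\frac{2(t+s)}{\sqrt{ts}}\,[A_s^*,A_t].$$
By Cooper's theorem \cite{Co}, the isometric semigroup $(S_s)$ on $\cA^2$ is the direct sum of a unitary semigroup and the right shift on a space $L^2(\RR_+;\mathcal H)$. On the first summand $V_{t,s}=0$. On the second, $[A_s^*,A_t]$ has the kernel $(t+s)^{-1}e^{-x/t-y/s}$, where $x,y>0$. Thus $V_{t,s}=e_t\otimes e_s$ there, with the unit vectors $e_t(x)=\sqrt{2/t}\,e^{-x/t}$. It follows that
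$$\|V_{t,s}\|_{2\to2}\le1,\qquad V_{t,s}V_{s,r}=V_{t,r}.$$

For $\lambda\le\mu$, the operator $\bV_{\lambda,\mu}=(V_{\lambda r,\mu r})_r$ therefore has norm at most $1$ on $\mathbb L^2$. By its definition, it has norm $O((\mu/\lambda)^{1/2})$ on every $\mathbb L^s$, $1<s<\infty$. Interpolation gives the bound $C(\mu/\lambda)^\vartheta$ on $\mathbb L^p$, with $\vartheta<1/2$. Now choose $\lambda=\lambda_0\le\dots\le\lambda_k=\mu$ with $\lambda_{i+1}\le2\lambda_i$ and $k\lesssim\ell(\mu/\lambda)$. Then
$$[\bg_1,\bV_{\lambda,\mu}]=\sum_{i<k}\bV_{\lambda,\lambda_i}\,[\bg_1,\bV_{\lambda_i,\lambda_{i+1}}]\,\bV_{\lambda_{i+1},\mu},$$
where the first factor is omitted for $i=0$ and the last for $i=k-1$. When $\lambda$ or $\mu$ is $1$, \eqref{gen} bounds each middle factor by $C\ell(\mu/\lambda)$. Hence
$$\tn{\bV_{\lambda,\mu}}\lesssim(\mu/\lambda)^\vartheta\,\ell(\mu/\lambda)^2 ,$$
and \eqref{decay} follows since $\vartheta<1/2$.

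\step{6} A bound on $\mathbb L^p$ for a weakly continuous family $(Y_r)$ implies the same bound for $Y_1$ on $\cA^p$, as one sees by testing on families supported near $r=1$. So \eqref{minor} follows from \eqref{gen}, \eqref{decay} and \eqref{gamma}.

To prove \eqref{main}, consider
$$\bX_{\lambda,\mu}=\bQ_\lambda\bD_1\bA_1^*\bQ_\mu^*=(\bA_\lambda\bD_1)(\bD_\lambda\bA_1^*)\,\bQ^*_\mu=\bQ_\lambda\,(\bD_1\bA_\mu^*)(\bD_\mu^*\bA_1^*).$$
In each factorization, \eqref{decay} applies to one of the two parentheses and \eqref{gen} to the other factors. With $\delta(\lambda)=\min(\lambda,1/\lambda)$, we conclude that
\begin{equation}\label{schur}
\begin{aligned}
\|\bX_{\lambda,\mu}\|+\|\bg_\lambda\bX_{\lambda,\mu}-\bX_{\lambda,\mu}\bg_\mu\|
&\lesssim\ell(\lambda)^3\ell(\mu)^3\min\big(\delta(\lambda),\delta(\mu)\big)^\epsilon\\
&\lesssim\big(\delta(\lambda)\delta(\mu)\big)^{\epsilon/3}.
\end{aligned}
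\end{equation}
By \eqref{repro},
$$\langle T^Mf,g\rangle=4\int_1^M\!\!\iint\langle Q_tT_rQ_s^*\,Q_sf,\,Q_tg\rangle\,\frac{dt}t\frac{ds}s\frac{dr}r .$$
Put $t=\lambda r$ and $s=\mu r$, and integrate first in $r$. The square function estimate from Step~3 and \eqref{schur} show that the integral converges absolutely and that $\|T^M\|\lesssim1$.

Next apply \eqref{para} to $\langle\fb T^Mf,g\rangle$ and to $\langle\fb f,(T^M)^*g\rangle$, and use \eqref{repro} again. Up to an error $O(\|f\|_p\|g\|_{p'})$, we find that $\langle[\fb,T^M]f,g\rangle$ equals
$$4\int_1^M\!\!\iint\big\langle(\gamma_tQ_tT_rQ_s^*-Q_tT_rQ_s^*\gamma_s)\,Q_sf,\,Q_tg\big\rangle\,\frac{dt}t\frac{ds}s\frac{dr}r .$$
The same substitution and \eqref{schur} bound this by $C\|f\|_p\|g\|_{p'}$. Thus \eqref{main} holds, and Theorem~\ref{sufficiency} is proved.

\section{Proof of Theorem \ref{examples}}\label{s:ex}

Let $x_1$ be the first-layer coordinate of $x\in N$ corresponding to $Y_1$. For $4\le L\le\infty$ and $1\le\Lambda\le\infty$, define
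$$g_{\Lambda,L}(x,u)=\psi_L(x)\,\min\big(\Lambda,\log(1+u_-)\big),\qquad\psi_L(x)=\big(1-\operatorname{dist}(x_1,L\mathbb Z)\big)_+ .$$
Here $u_-=\max(-u,0)$, and $L\mathbb Z$ means $\{0\}$ if $L=\infty$. All the derivatives $X_jg_{\Lambda,L}$ are bounded by $1$, so $\|g_{\Lambda,L}\|_{\loc}\lesssim1$.

Consider a tent with top $u_0$. In it, the second factor of $g_{\Lambda,L}$ differs from $\min(\Lambda,\log(1+|u|))$, which has bounded norm in $BMO(\RR)$, by at most $\min(\Lambda,\log(1+(u_0)_+))$. For $u_0>0$, the support of $\psi_L$ occupies a proportion $O(e^{-u_0}+1/L)$ of the base of the tent. Hence
\begin{equation}\label{gnorm}
\|g_{\Lambda,L}\|_{\cB_q}\lesssim1+\Lambda L^{-1/q}\quad(L<\infty),\qquad\|g_{\Lambda,\infty}\|_{\cB_q}\lesssim1 .
\end{equation}

To prove (i), let $b=\sum_{j\ge2}j^{-2}g_{2^j,\,2^{jq}}$. Then $b\in\cB_q$ by \eqref{gnorm}. Let $s>q$, and take the tent with $x_0=e_N$ and $I=[-R,R]$. Since $b$ vanishes for $u\ge0$, we have $\fint_I|b-b_I|^s\gtrsim\fint_I|b|^s$. All terms of the series are nonnegative. Letting $R\to\infty$, we thus get
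$$\omega_s(b)^s\gtrsim j^{-2s}\,2^{js}\,2^{-jq}\qquad\text{for every }j,$$
so that $b\notin\cB_s$. Now (i) follows from Theorems~\ref{necessity} and~\ref{sufficiency}.

For (ii), let $N=\RR^n$ and $b\in BMO$. Each ball of radius at most $1$ lies in a Calder\'on--Zygmund set of comparable measure, so $\|b\|_{\loc}\lesssim\|b\|_{BMO}$. The set $[-2,2]^n\times[-3r,-r]$ is a Calder\'on--Zygmund set for every $r\ge1$. The John--Nirenberg inequality of \cite{V} says that the $L^q$ mean oscillation of $b$ over such sets is $O(\|b\|_{BMO})$. Hence $\omega_q^*(b,r)\lesssim\|b\|_{BMO}$, and $b\in\cB_q$ by Lemma~\ref{l:gap}.

On the other hand, the mean oscillation of $g_{\Lambda,\infty}$ over the same set is comparable to $\min(\Lambda,\log r)$ for large $r$. By \eqref{gnorm}, the function $g_{\infty,\infty}$ therefore belongs to every $\cB_q$ but not to $BMO$. This completes the proof of Theorem~\ref{examples}.

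\smallskip

The last examples also rule out a weak factorization of $H^1$. Suppose that for some $p$ and $C$ every atom could be written as
$$\sum_i\big(g_i\,\cR_{j_i}f_i-f_i\,\cR_{j_i}^*g_i\big),\qquad\sum_i\|f_i\|_p\|g_i\|_{p'}\le C .$$
Pairing with a bounded function $b$ would give $\|b\|_{BMO}\lesssim\max_j\|[b,\cR_j]\|_{p\to p}$. This is false for $b=g_{\Lambda,\infty}$ as $\Lambda\to\infty$.

\end{document}
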